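\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}

\title[The range of validity of angular momentum]{On the exact range of validity of the ADM angular momentum and center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

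\begin{abstract}
Chen, Huang, Wang, and Yau found hypersurfaces in the Minkowski and Schwarzschild spacetimes whose ADM angular momentum is finite and non-zero. We determine all fall-off and parity rates at which this can happen, and we solve the same problem in the Kerr spacetime and for the center of mass in the Minkowski spacetime. For example, if $g-\delta=O_2(r^{-q})$, $k=O_1(r^{-p})$, and no parity is assumed, a hypersurface in the Minkowski spacetime can have finite non-zero angular momentum if and only if $q\le\frac43$ and $p+q\le3$. We also show that in every asymptotically flat spacetime, below a sharp threshold for the rates, the angular momentum and center of mass can be given arbitrary finite values by a supertranslation, even if they diverge on the original slice.
\end{abstract}

\maketitle

\section{Introduction}

The range of validity of the energy-momentum of Arnowitt, Deser, and Misner \cite{ADM} is known exactly. It is independent of the chart and of supertranslations of the slice when the metric decays at a rate greater than $\frac12$, by Bartnik \cite{Bartnik} and Chru\'sciel \cite{Chrusciel88}. At the rate $\frac12$, Denisov and Solov'ev \cite{DS} found charts in which Euclidean space has non-zero energy.

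For the ADM angular momentum \cite{RT} and the Beig-\'O Murchadha-Regge-Teitelboim (BORT) center of mass \cite{BOM}, one has sufficient conditions on one side and particular examples on the other. Finiteness and covariance hold under parity conditions \cite{RT,BOM,Szabados,Huang09,Michel}. Chru\'sciel \cite{Chrusciel87} showed that for the angular momentum, parity can be replaced by the condition $p+q>3$ on the fall-off rates defined below. See \cite{Extrinsic} for recent convergence criteria and \cite{CM} for a survey. Without such conditions there is a supertranslation ambiguity \cite{AH,AM}, and the integrals can diverge \cite{Huang10,CN}.

Chen, Huang, Wang, and Yau \cite{CHWY} showed that the integrals can converge to wrong values in the simplest spacetimes. They found a graph in the Minkowski spacetime with $(q,p)=(\frac43,\frac53)$ and non-zero angular momentum, one with $(q,p)=(2,2)$ and non-zero center of mass, and a graph in the Schwarzschild spacetime with $(q,p)=(1,\frac53)$ and non-zero angular momentum. In this paper we find all rates at which such examples exist, and we show that the phenomenon occurs in every asymptotically flat spacetime.

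Let $(M,g,k)$ be a smooth three-dimensional initial data set and let $\pi=k-(\tr_gk)g$. We write $u=O_n(r^s)$ if $\partial^ju=O(r^{s-j})$ for $0\le j\le n$, and we allow $n=\infty$. The odd and even parts of a tensor are those of its Cartesian components under $x\mapsto-x$.

\begin{defi}\label{def:rates}
Let $q'\ge q>\frac12$ and $p'\ge p>\frac32$. An end of $(M,g,k)$, with a chart onto the exterior of a ball in $\R^3$, is asymptotically flat with rates $(q,p;q',p')$ if
\begin{align*}
 g-\delta&=O_2(r^{-q}),& \pi&=O_1(r^{-p}),\\
 g^{\odd}&=O_2(r^{-q'}),& \pi^{\even}&=O_1(r^{-p'}),
\end{align*}
and the mass and current densities are $O(r^{-3-\epsilon})$ for some $\epsilon>0$. A hypersurface with these rates is a spacelike hypersurface together with such an end and chart for its induced data.
\end{defi}

No relation between the chart and the coordinates of the spacetime is assumed. The case $(q',p')=(q,p)$ imposes no parity and is the definition used in \cite{CHWY}. The case $(q',p')=(q+1,p+1)$ is the Regge-Teitelboim condition. The angular momentum $J$ vanishes trivially if $p'>3$, and the center of mass $C$ does so if $q'>2$, so we leave these cases out. Set
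\[
 p_*=\max\Big\{p,\,1+\frac q2\Big\},\qquad p'_*=\max\Big\{p',\,1+\frac q2\Big\}.
\]

\begin{THM}\label{th:J}
Let $p'\le3$ and consider hypersurfaces with rates $(q,p;q',p')$ in the Minkowski spacetime.
\begin{enumerate}
\item If $p_*+q'>3$ and $p'_*+q>3$, then $J=0$ whenever the limit defining $J$ exists.
\item Otherwise, every vector in $\R^3$ is the ADM angular momentum of a complete such hypersurface with zero ADM energy-momentum.
\end{enumerate}
In particular, without parity, $J$ can be finite and non-zero if and only if $q\le\frac43$ and $p+q\le3$.
\end{THM}

\begin{THM}\label{th:C}
Let $q'\le2$ and consider hypersurfaces with rates $(q,p;q',p')$ in the Minkowski spacetime.
\begin{enumerate}
\item If $q+q'>2$ and $p_*+p'_*>4$, then $C=0$ whenever the limit defining $C$ exists.
\item Otherwise, every vector in $\R^3$ is the BORT center of mass of a complete such hypersurface with zero ADM energy-momentum.
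\end{enumerate}
In particular, without parity, $C$ can be finite and non-zero if and only if $q\le1$ or $\max\{p,q\}\le2$.
\end{THM}

Thus the two Minkowski examples of \cite{CHWY} lie at corners of the exact regions. The vanishing of $J$ for $q>\frac43$ and $p+q\le3$ is outside the range of \cite{Chrusciel87}. It comes from an estimate for the time function which uses the Gauss equation. The theorems also show that the gain of one full order in the Regge-Teitelboim condition cannot be replaced by a smaller constant.

The next theorem includes the Schwarzschild spacetime. Note that non-zero energy forces $q\le1$.

\begin{THM}\label{th:Kerr}
Let $q\le1$ and $p'\le3$. In the exterior region of the Kerr spacetime with parameters $m>0$ and $|\mathsf a|\le m$, consider hypersurfaces with rates $(q,p;q',p')$ and ADM energy-momentum $(m,0,0,0)$.
\begin{enumerate}
\item If $p+q'>3$ and $p'+q>3$, then $J$ is finite and $|J|=m|\mathsf a|$.
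\item Otherwise, every vector in $\R^3$ is the ADM angular momentum of such a hypersurface.
\end{enumerate}
\end{THM}

We now turn to spacetimes without symmetry.

\begin{defi}\label{def:spacetime}
Let $\frac12<q\le1$ and $q\le q'\le q+1$. A Lorentzian metric $\gamma$ on a region $\{r>r_0,\ |t|<\kappa r\}$, $\kappa>0$, is asymptotically flat with rates $(q,q')$ if its Einstein tensor is $O_\infty(r^{-2-q-q'})$ and its components satisfy
\[
 \gamma-\eta=O_\infty(r^{-q}),\qquad \gamma(t,x)-\gamma(-t,-x)=O_\infty(r^{-q'}).
\]
Here $\eta$ is the Minkowski metric and time derivatives are included. A supertranslation is an embedding
\[
 \Phi(x)=(0,x)+\zeta(x),\qquad \zeta=O_\infty(r^s)\ \text{for some }s<\tfrac12,
\]
regarded as a hypersurface with the chart $x$. It is admissible if its induced data have rates $(q,q+1;q',q'+1)$, with $O_\infty$ in place of $O_1$ and $O_2$.
\end{defi}

Every vacuum metric with $\gamma-\eta=O_\infty(r^{-q})$ satisfies this definition with $q'=q$.

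\begin{THM}\label{th:general}
Let $\gamma$ be any asymptotically flat spacetime with rates $(q,q')$.
\begin{enumerate}
\item If $q+q'>2$, then $J$ and $C$ are finite for each admissible supertranslation, and they equal those of an ordinary translation $x\mapsto(0,x)+c$, $c\in\R^4$.
\item If $q+q'<2$, then every pair $(J,C)\in\R^3\times\R^3$ is attained by an admissible supertranslation. It has the ADM energy-momentum of $\{t=0\}$, and $\zeta$ can be taken to vanish on any given bounded set. The same holds for $q+q'=2$ if the flux integrals defining $J$ and $C$ are bounded on $\{t=0\}$.
\end{enumerate}
\end{THM}

The new assertion here is (2). Part (1) is a version of the classical parity argument \cite{RT,BOM,Szabados}, included to show that the threshold is sharp in each spacetime. Since the rates can always be lowered, every spacetime as in Definition~\ref{def:spacetime} contains asymptotically flat hypersurfaces with any prescribed finite $J$ and $C$. This should be compared with the theorem of Huang, Schoen, and Wang \cite{HSW}, who prescribe $J$ and $C$ by perturbing to a new solution of the constraint equations. Here the spacetime is fixed. Unlike \cite{CHWY}, we vary the chart as well as the slice.

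The paper is organized as follows. Section~\ref{sec:flux} expresses the flux integrals in terms of curvature. Section~\ref{sec:change} computes the effect of changing the slice and the chart. Theorems~\ref{th:J} and~\ref{th:C} are proved in Section~\ref{sec:Minkowski}, Theorem~\ref{th:Kerr} in Section~\ref{sec:Kerr}, and Theorem~\ref{th:general} in Section~\ref{sec:general}.

\section{The flux integrals and curvature}\label{sec:flux}

Let $\tx=x/r$ and $S_r=\{|x|=r\}$, and let $d\sigma_0$ be the Euclidean area measure. Repeated indices are summed. For $e\in\R^3$, put
\[
 Y=e\times x,\qquad X=r^2e-2(e\cdot x)x.
\]
We write $Y_i$ for $Y$ when $e$ is the $i$-th basis vector.

\begin{defi}[\cite{RT,BOM}]
For a symmetric two-tensor $h$, define vectors $\cJ_r(h)$ and $\cC_r(h)$ by
\begin{align*}
 e\cdot\cJ_r(h)&=\frac1{8\pi}\int_{S_r}h(Y,\tx)\,d\sigma_0,\\
 e\cdot\cC_r(h)&=\frac1{16\pi}\int_{S_r}\Big[(e\cdot x)(\partial_jh_{ij}-\partial_ih_{jj})\tx^i-h(e,\tx)+h_{jj}\,e\cdot\tx\Big]d\sigma_0 .
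\end{align*}
The ADM angular momentum is $J=\lim_{r\to\infty}\cJ_r(\pi)$, and the BORT center of mass is $C=\lim_{r\to\infty}\cC_r(g-\delta)$.
\end{defi}

These are the normalizations of \cite{CHWY}. Note that $\cJ_r$ vanishes on odd tensors and on multiples of $\delta$, and that $\cC_r$ vanishes on even tensors.

Let $\{r,u^a\}$ be spherical coordinates, and let $\tilde\sigma$, $\tn$, $d\mu$ be the metric, connection, and measure of the unit sphere. With $T=r^{-2}\tilde\sigma^{ab}h_{ab}$ we have
\[
 (\partial_jh_{ij}-\partial_ih_{jj})\tx^i=r^{-2}\tn^ah_{ra}+r^{-1}(2h_{rr}-T)-\partial_rT .
\]
An integration by parts then gives
\begin{equation}\label{eq:C-spherical}
 \cC^i_r(h)=\frac{r^2}{16\pi}\int_{S^2}\Big[\tx^i(2h_{rr}-r\partial_rT)-\frac2r\,h_{ra}\tn^a\tx^i\Big]d\mu .
\end{equation}

Denote by $DR$ and $DG$ the linearizations at $\delta$ of the scalar curvature and of $G=\mathrm{Ric}-\frac12Rg$. For a function $f$, let
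\[
 \pi_f=\partial^2f-(\Delta_\delta f)\delta ,
\]
which is divergence free with respect to $\delta$. The next lemma is the linear form of known curvature expressions for the charges. See \cite{AH,JM} for the angular momentum and \cite{Huang09,Herzlich} for the center of mass. The method of proof is that of \cite{Herzlich}.

\begin{lemma}\label{le:linear}
For every symmetric two-tensor $h$ defined near $S_r$,
\begin{align}
 16\pi\,e\cdot\cC_r(h)&=\int_{S_r}DG(h)(X,\tx)\,d\sigma_0,\label{eq:C-curv}\\
 16\pi\,e\cdot\cJ_r(h)&=-\int_{S_r}\epsilon_{ijl}\,\partial_jh_{ln}\,\tx^iX^n\,d\sigma_0.\label{eq:J-curv}
\end{align}
In particular, $\cC_r(\Lie_\xi\delta)=0$ and $\cJ_r(\pi_f)=0$ for all vector fields $\xi$ and functions $f$.
\end{lemma}

\begin{proof}
Extend $h$ smoothly to the ball and note that
\[
 \partial_iX_n=2(x_ie_n-e_ix_n)-2(e\cdot x)\delta_{in}.
\]
The tensor $DG(h)$ is symmetric and divergence free, with trace $-\frac12DR(h)$. Hence $DG(h)(X,\cdot)$ has divergence $(e\cdot x)DR(h)=(e\cdot x)(\partial_i\partial_jh_{ij}-\Delta_\delta h_{jj})$. The integral of this function over the ball is $16\pi\,e\cdot\cC_r(h)$.

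The tensor $W_{in}=\epsilon_{ijl}\partial_jh_{ln}$ satisfies $W_{ii}=0$, $\partial_iW_{in}=0$, and $\epsilon_{inl}W_{in}=\partial_jh_{jl}-\partial_lh_{jj}$. Therefore
\[
 \partial_i(W_{in}X^n)=-2(\partial_jh_{jl}-\partial_lh_{jj})Y^l=-2\,\partial_j(h_{jl}Y^l-h_{ll}Y^j),
\]
and \eqref{eq:J-curv} follows from the divergence theorem.
\end{proof}

For data with rates $(q,p;q',p')$, the relation $k=\pi-\frac12(\tr_g\pi)g$ gives
\begin{equation}\label{eq:k-even}
 k^{\even}=O_1(r^{-p''}),\qquad p''=\min\{p',\,p+q'\}.
\end{equation}
Let $\nabla$ and $\Gamma$ be the connection and the Christoffel symbols of $g$, and define
\[
 e\cdot\cB_r=-\frac1{16\pi}\int_{S_r}\epsilon_{ijl}\,\nabla_jk_{ln}\,\tx^iX^n\,d\sigma_0 .
\]
By the Codazzi equation, $\cB_r$ is an integral of the spacetime curvature.

\begin{proposition}\label{pr:B}
For data with rates $(q,p;q',p')$ and each $e$, there are functions $c^{ij}=O_1(r^{1-q})$ with $(c^{ij})^{\odd}=O_1(r^{1-q'})$ such that
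\[
 e\cdot\cJ_r(\pi)=e\cdot\cB_r+\int_{S_r}c^{ij}k_{ij}\,d\sigma_0 .
\]
In particular, $\cJ_r(\pi)-\cB_r=O(r^{3-p-q'}+r^{3-p'-q})$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:J-curv} to $k$ and use
\begin{align*}
 \pi(Y,\tx)&=k(Y,\tx)-(g-\delta)(Y,\tx)\,g^{ij}k_{ij},\\
 \epsilon_{ijl}\partial_jk_{ln}&=\epsilon_{ijl}\nabla_jk_{ln}+\epsilon_{ijl}\Gamma^s_{jn}k_{ls}.
\end{align*}
The bounds on $c^{ij}$ hold because $\Gamma=O_1(r^{-1-q})$, $\Gamma^{\even}=O_1(r^{-1-q'})$, $Y\otimes\tx$ is even, and $\tx\otimes X$ is odd. Only the even part of $c^{ij}k_{ij}$ contributes to the integral, so the last claim follows from \eqref{eq:k-even}.
\end{proof}

\section{Change of the slice and of the chart}\label{sec:change}

\subsection{Supertranslations}
Let $\Phi$ be a spacelike embedding with future unit normal $\nu$, and let $\bar\Gamma$ denote the Christoffel symbols of the spacetime. Our sign convention for $k$ is fixed by the Gauss formula
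\begin{equation}\label{eq:Gauss}
 \partial_i\partial_j\Phi=\Gamma_{ij}^l\partial_l\Phi+k_{ij}\nu-\bar\Gamma(\partial_i\Phi,\partial_j\Phi).
\end{equation}

\begin{lemma}\label{le:super}
Let $\gamma$ have rates $(q,q')$ and let $(g_0,\pi_0)$ be the data on $\{t=0\}$. The data induced by a supertranslation with $\zeta=(f,\xi)=O_\infty(r^{1-q})$ satisfy
\begin{equation}\label{eq:super}
 g=g_0+\Lie_\xi\delta+O_\infty(r^{-2q}),\qquad \pi=\pi_0+\pi_f+O_\infty(r^{-1-2q}).
\end{equation}
If in addition $\zeta^{\even}=O_\infty(r^{1-q'})$, then the supertranslation is admissible, and both $\cJ_r(\pi-\pi_0)$ and $\cC_r(g-g_0)$ are $O_\infty(r^{2-q-q'})$.
\end{lemma}

\begin{proof}
Let $H=\gamma-\eta$ and $\Phi_s=(0,x)+s\zeta$ for $0\le s\le1$. Put
\[
 U=(\partial\zeta,\,H\circ\Phi_1)=O_\infty(r^{-q}),\qquad V=(\partial^2\zeta,\,(\partial H)\circ\Phi_1)=O_\infty(r^{-1-q}).
\]
The tensor $g-\delta$ is a smooth function of $U$ vanishing at $U=0$. By \eqref{eq:Gauss}, $\pi$ is linear in $V$, with coefficients that are smooth functions of $U$. The parts linear in $(U,V)$ are $\Lie_\xi\delta+(H_{ij})\circ\Phi_1$ and $\pi_f+K\circ\Phi_1$, where $K$ is a constant coefficient combination of the components of $\partial H$. The same description applies to $(g_0,\pi_0)$, with $\zeta=0$. So the errors in \eqref{eq:super} consist of the nonlinear terms and of
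\[
 \int_0^1\zeta\cdot(\partial H_{ij})\circ\Phi_s\,ds,\qquad\int_0^1\zeta\cdot(\partial K)\circ\Phi_s\,ds .
\]
All of these have the stated orders.

Suppose $\zeta^{\even}=O_\infty(r^{1-q'})$. Since $\Phi_s(-x)=-\Phi_s(x)+2s\zeta^{\even}(x)$, the function $(\partial^jH)\circ\Phi_s$ has parity $(-1)^j$ up to $O_\infty(r^{-j-q'})$. Thus $U^{\odd}=O_\infty(r^{-q'})$ and $V^{\even}=O_\infty(r^{-1-q'})$, which gives admissibility. It also follows that the odd part of the first error in \eqref{eq:super} is $O_\infty(r^{-q-q'})$, and that the even part of the second is $O_\infty(r^{-1-q-q'})$. Lemma~\ref{le:linear} now gives the estimate for the fluxes.
\end{proof}

Two consequences will be used without further comment. First, \emph{every supertranslation preserves the ADM energy-momentum}, as is known from \cite{Chrusciel88}. Indeed, \eqref{eq:super} applies after lowering $q$, its errors do not contribute because $2q>1$, and $DR(\Lie_\xi\delta)=0$, $\operatorname{div}_\delta\pi_f=0$. Second, we may cut off $\zeta$ in an annulus $\{R\le r\le2R\}$ so that it vanishes for $r\le R$. For large $R$, the derivative of the new $\zeta$ is uniformly small and $\Phi$ is a spacelike embedding. In the Minkowski spacetime its image is a complete entire graph. Hence all constructions need to be done only for large $r$.

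\subsection{Two changes of the chart}
Let $\Psi(x)=x+\xi(x)$ with $\xi=O_\infty(r^s)$, $s<1$, and let $h=O_\infty(r^\beta)$ be a two-tensor. By Taylor's formula, $\Psi^*h-h-\Lie_\xi h$ is at least quadratic in $(\xi/r,\partial\xi)$, so that
\begin{equation}\label{eq:Taylor}
 \Psi^*h=h+\Lie_\xi h+O_\infty(r^{\beta+2s-2}).
\end{equation}
Given $A\in C^\infty(S^2)$ and $\R^3$-valued functions $\lambda(r)$ and $w(r)$, define
\[
 Z_\lambda=r^{-1}\lambda^j\,\tilde\sigma^{ab}\partial_a(Y_jA)\frac{\partial}{\partial u^b},\qquad Q_w=(w\cdot\tx)\frac{\partial}{\partial r},\qquad \cG_{ij}=\int_{S^2}Y_iA\;Y_jA\,d\mu .
\]
The Cartesian components of $Z_\lambda$ and $Q_w$ have the same orders as $\lambda$ and $w$. We will take $A$ to be
\[
 A_\ell=\operatorname{Re}z^\ell,\qquad z=\tx^1+\sqrt{-1}\,\tx^2,\qquad\ell=2\text{ or }3.
\]
The functions $Y_jA_\ell$ are $\ell\tx^3\operatorname{Im}z^{\ell-1}$, $\ell\tx^3\operatorname{Re}z^{\ell-1}$, and $-\ell\operatorname{Im}z^\ell$. They are linearly independent, so $\cG$ is invertible. The field $Z_\lambda$ is odd for $\ell=2$ and even for $\ell=3$. The field $Q_w$ is even.

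\begin{proposition}\label{pr:bilinear}
Let $f=r^\alpha A$ and $h=\Lie_{\rho\partial_r}\delta$, where $\rho=\rho(r)$. Then
\begin{align}
 \cJ_r(\Lie_{Z_\lambda}\pi_f)&=\frac{\alpha^2-1}{8\pi}\,r^\alpha\,\cG(r\lambda'-\lambda),\label{eq:J-bilinear}\\
 \cC_r(\Lie_{Q_w}h)&=\frac13(r\rho'-\rho)(rw'-2w).\label{eq:C-bilinear}
\end{align}
If $A=A_3$, then also $\cJ_r(\Lie_{Q_w}\pi_f)=0$ and $\cC_r(\Lie_{Z_\lambda}h)=0$.
\end{proposition}

\begin{proof}
Write $Z=Z_\lambda=\tn\chi$ with $\chi=r^{-1}\lambda^jY_jA$. We have
\[
 (\Lie_Z\pi_f)_{ra}=\big[Z^b\partial_b(\pi_f)_{ra}+(\pi_f)_{rb}\partial_aZ^b\big]+(\pi_f)_{ab}\tn^b\chi_r .
\]
The one-form $(\pi_f)_{ra}=(\alpha-1)r^{\alpha-1}\partial_aA$ is exact on $S^2$. The bracket is its Lie derivative, so it is also exact, and it is $L^2$-orthogonal to $Y$. Since $\pi_f(Y,\cdot)$ is divergence free in $\R^3$,
\[
 -\tn^b\big((\pi_f)_{ab}Y^a\big)=\partial_r\big(r^2(\pi_f)_{ra}Y^a\big)=(\alpha^2-1)r^\alpha\,YA .
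\]
Hence $8\pi\,e\cdot\cJ_r(\Lie_Z\pi_f)=(\alpha^2-1)r^{\alpha}\int_{S^2}r^2\chi_r\,YA\,d\mu$, which is \eqref{eq:J-bilinear}.

Next, $h=2\rho'dr^2+2r\rho\,\tilde\sigma$. Put $\psi=w\cdot\tx$. For the tensor $\Lie_{Q_w}h$, the quantities $h_{rr}$, $h_{ra}$, $T$ in \eqref{eq:C-spherical} are, respectively,
\[
 2\rho''\psi+4\rho'\psi_r,\qquad 2\rho'\partial_a\psi,\qquad 4r^{-2}(r\rho)'\psi .
\]
Since $\int\tx^i\tx^jd\mu=\frac{4\pi}3\delta^{ij}$ and $\int\tn\tx^i\cdot\tn\tx^jd\mu=\frac{8\pi}3\delta^{ij}$, we get
\[
 \cC_r(\Lie_{Q_w}h)=\frac{r^2}3\Big[\rho''w+2\rho'w'-r\big(r^{-2}(r\rho)'w\big)'-\frac2r\rho'w\Big],
\]
which simplifies to \eqref{eq:C-bilinear}.

Finally, let $A=A_3$. In the expression
\[
 (\Lie_{Q_w}\pi_f)(Y,\partial_r)=\partial_r\big(\psi\,\pi_f(Y,\partial_r)\big)+(Y\psi)(\pi_f)_{rr},
\]
each term is a product of spherical harmonics of degrees one and three, and integrates to zero. For $\Lie_Zh$, the quantities $h_{rr}$, $h_{ra}$, $T$ are $0$, $2r\rho\,\partial_a\chi_r$, and $4r^{-1}\rho\tilde\Delta\chi$. Since $\chi$ has degree three, \eqref{eq:C-spherical} vanishes.
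\end{proof}

\section{Hypersurfaces in the Minkowski spacetime}\label{sec:Minkowski}

\subsection{Estimates for the time function}
Let $\Phi$ be a hypersurface with rates $(q,p;q',p')$ in the Minkowski spacetime. Subscripts on $f$ denote partial derivatives in the given chart.

\begin{lemma}\label{le:time}
There is a function $f$ on the end such that $g+df^2$ is flat and
\begin{equation}\label{eq:hessian}
 f_{ij}=Nk_{ij}+\Gamma^l_{ij}f_l,\qquad N=\sqrt{1+|\nabla f|_g^2}.
\end{equation}
It satisfies $\partial f=O_2(r^{1-p})$ and $(\partial f)^{\odd}=O_2(r^{1-p''})$.
\end{lemma}

\begin{proof}
The normal $\nu$ is a map into hyperbolic space whose differential has norm $|k|_g=O(r^{-p})$. Integrating along rays and along spheres, we see that $\nu$ has a limit $\nu_\infty$, at distance $O(r^{1-p})$ from $\nu(x)$. Let $f=-\eta(\Phi,\nu_\infty)$. Then $g+df^2$ is the pullback of the Euclidean metric of $\nu_\infty^\perp$. Moreover $|\nabla f|_g=\sinh\operatorname{dist}(\nu,\nu_\infty)$ and $-\eta(\nu,\nu_\infty)=N$. So \eqref{eq:Gauss} gives \eqref{eq:hessian}, and then $\partial f=O_2(r^{1-p})$.

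Suppose $(\partial f)^{\odd}=O_2(r^{1-s})$ for some $s\ge p$. Then $N^{\odd}=O_1(r^{-q'}+r^{2-p-s})$. By \eqref{eq:k-even}, the even part of \eqref{eq:hessian} gives
\[
 \partial\big((\partial f)^{\odd}\big)=O_1\big(r^{-p''}+r^{2-2p-s}+r^{-q-s}\big).
\]
Integrating from infinity, we may replace $s$ by $\min\{p'',s+\frac12\}$. Starting from $s=p$, we reach $p''$ in finitely many steps.
\end{proof}

Let $\mathcal A_R=\{R\le r\le2R\}$ and $\|u\|_R^2=R^{-3}\int_{\mathcal A_R}|u|^2dx$. The next estimate says that no choice of chart can hide the term $df^2$ in the induced metric.

\begin{proposition}\label{pr:gradient}
We have $\|\partial f\|_R=O(R^{-q/2})$. Consequently,
\begin{equation}\label{eq:gradient}
 \|\partial f\|_R=O(R^{1-p_*}),\qquad\|(\partial f)^{\odd}\|_R=O(R^{1-p'_*}+R^{1-p-q'}).
\end{equation}
\end{proposition}

\begin{proof}
For $q\le1$ the first claim follows from Lemma~\ref{le:time}, so let $q>1$. The curvature of $g$ is $O(r^{-2-q})$. By the Gauss equation, so is $k_{11}k_{22}-k_{12}^2$. Since $f_{ij}-Nk_{ij}=O(r^{-p-q})$, we obtain
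\[
 f_{11}f_{22}-f_{12}^2=O(r^{-2-q}).
\]
For large $s$, let $F(s)=\int_\R f_1(x^1,s,0)^2\,dx^1$. Because $p>\frac32$, this integral converges, it can be differentiated twice, and $F$ and $F'$ tend to zero as $s\to\infty$. An integration by parts in $x^1$ gives
\[
 F''(s)=2\int_\R(f_{12}^2+f_1f_{122})\,dx^1=2\int_\R(f_{12}^2-f_{11}f_{22})\,dx^1=O(s^{-1-q}).
\]
Integrating twice from infinity, we get $F(s)=O(s^{1-q})$.

The argument is uniform under rotations of the chart. Thus for each unit vector $e$, the integral of $(\partial_ef)^2$ along any line with direction $e$ at distance $s$ from the origin is $O(s^{1-q})$. Integrating over those lines with $R/2\le s\le2R$ gives
\[
 \int_{\mathcal A_R\cap\{|\tx\times e|\ge1/2\}}(\partial_ef)^2\,dx=O(R^{3-q}).
\]
Now integrate over $e\in S^2$. For fixed $x$, the integral of $(\partial_ef)^2$ over the band $\{e:|\tx\times e|\ge\frac12\}$ is at least a fixed positive multiple of $|\partial f|^2$. This proves the first claim, and \eqref{eq:gradient} follows by combining it with Lemma~\ref{le:time}.
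\end{proof}

\subsection{Vanishing of the angular momentum and center of mass}
Fix a non-negative $\theta\in C_c^\infty(1,2)$ with integral one, and let $\langle u\rangle_R=R^{-1}\int\theta(r/R)u(r)\,dr$. If $u(r)$ has a limit, then $\langle u\rangle_R$ has the same limit.

\begin{proof}[Proof of Theorem~\ref{th:J}(1)]
By the Codazzi equation, $\cB_r=0$. By \eqref{eq:hessian},
\[
 k_{ij}=f_{ij}-\Gamma_{ij}^lf_l+O(r^{2-3p}).
\]
Insert this in Proposition~\ref{pr:B}, put $c_R^{ij}=R^{-1}\theta(r/R)c^{ij}$, and integrate by parts. We obtain
\[
 \langle e\cdot\cJ_r(\pi)\rangle_R=\int_{\mathcal A_R}b^lf_l\,dx+O(R^{5-3p-q}),\qquad b^l=-\partial_ic_R^{il}-c_R^{ij}\Gamma_{ij}^l .
\]
The error tends to zero since $p>\frac32$ and $q>\frac12$. We have $b=O(R^{-1-q})$ and $b^{\even}=O(R^{-1-q'})$. By \eqref{eq:gradient}, the integral is
\[
 O\big(R^{2-q'}\|\partial f\|_R+R^{2-q}\|(\partial f)^{\odd}\|_R\big)=O\big(R^{3-p_*-q'}+R^{3-p'_*-q}+R^{3-p-q-q'}\big).
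\]
All three exponents are negative, the last one because $p+q>p_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}(1)]
Note that $q'>1$. Write $g-\delta=\hat h-df^2$, where $\delta+\hat h$ is flat. By Lemma~\ref{le:time}, $\hat h=O_2(r^{-\hat q})$ and $\hat h^{\odd}=O_2(r^{-\hat q'})$, with
\[
 \hat q=\min\{q,\,2p-2\},\qquad\hat q'=\min\{q',\,p+p''-2\}.
\]
We claim that $\hat q+\hat q'>2$. If $q>1$, both numbers exceed one. If $q\le1$, then $\hat q=q$ and $p+p'=p_*+p_*'>4$. Also $2p+q'>4$, so $\hat q'\ge\min\{q',2\}$, and the claim follows.

Since $G(\delta+\hat h)=0$, the tensor $DG(\hat h)$ is a sum of terms $\hat h\,\partial^2\hat h$ and $\partial\hat h\,\partial\hat h$ with coefficients smooth in $\hat h$. Its odd part is therefore $O(r^{-2-\hat q-\hat q'})$. By \eqref{eq:C-curv}, $\cC_r(\hat h)=O(r^{2-\hat q-\hat q'})\to0$.

After an integration by parts, $\langle e\cdot\cC_r(df^2)\rangle_R=\int_{\mathcal A_R}b^{ij}f_if_j\,dx$, where the $b^{ij}$ are odd and $O(R^{-1})$. By \eqref{eq:gradient}, this is
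\[
 O\big(R^2\|\partial f\|_R\,\|(\partial f)^{\odd}\|_R\big)=O\big(R^{4-p_*-p'_*}+R^{4-p_*-p-q'}\big),
\]
which tends to zero.
\end{proof}

\subsection{Prescribed angular momentum}

\begin{proof}[Proof of Theorem~\ref{th:J}(2)]
Let $|\alpha|<\frac12$ and $f=r^\alpha A_\ell$. In the standard coordinates, the graph $t=f$ has
\[
 g=\delta-df^2,\qquad\pi=\pi_f+O_\infty(r^{3\alpha-4}).
\]
Here $g$ is even and $\pi$ has the parity of $A_\ell$. The graph is invariant under the rotation of order $\ell$ about the $x^3$-axis and the rotation of order two about the $x^1$-axis. The vector $\cJ_r(\pi)$ is fixed by both, so it is zero.

Given $v\in\R^3$, reparametrize the graph by $\Psi=x+Z_\lambda$ with $\lambda=r^{-\alpha}v$. The result is a supertranslation, so its energy-momentum is zero. By \eqref{eq:Taylor},
\begin{equation}\label{eq:twist}
 \Psi^*g=g+O_\infty(r^{-1-\alpha}),\qquad\Psi^*\pi=\pi+\Lie_{Z_\lambda}\pi_f+O_\infty(r^{-7/2}),
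\end{equation}
and $\Lie_{Z_\lambda}\pi_f=O_\infty(r^{-3})$. By \eqref{eq:J-bilinear}, the angular momentum in the new chart is
\begin{equation}\label{eq:J-value}
 J=\frac{(1-\alpha)(1+\alpha)^2}{8\pi}\,\cG v ,
\end{equation}
which is an arbitrary vector. It remains to choose $\ell$ and $\alpha$.

If $p'_*+q\le3$, take $\ell=2$ and $\alpha=q-1$. Then $q\le\frac43$, so $|\alpha|<\frac12$ and $df^2=O_\infty(r^{2q-4})=O_\infty(r^{-q})$. Thus $\Psi^*g-\delta=O_\infty(r^{-q})$, and $\Psi^*g$ is even because $\Psi$ is odd. Also $\Psi^*\pi=O_\infty(r^{q-3})=O_\infty(r^{-p'})$.

If $p_*+q'\le3$, take $\ell=3$ and $\alpha=q'-1$. Then $-\frac12<\alpha\le2-p_*<\frac12$, so $df^2=O_\infty(r^{-q})$ and $\pi=O_\infty(r^{-p})$. By \eqref{eq:twist}, the new metric differs from the even tensor $g$ by $O_\infty(r^{-q'})$, and the new momentum differs from the odd tensor $\pi$ by $O_\infty(r^{-3})$. Since $p'\le3$, the rates are as required.
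\end{proof}

\begin{remark}
The hypersurface of \cite{CHWY} has $\alpha=\frac13$ and $A=\tx^1(\tx^2)^3$. This function is not invariant under any circle of rotations, so $\cG$ is invertible, and the reparametrization above adds \eqref{eq:J-value} to the angular momentum. Hence this one hypersurface has every value of $J$ in charts that have $(q,p)=(\frac43,\frac53)$ and differ from the standard chart by $O(r^{-1/3})$. It was left open in \cite{CHWY} whether its angular momentum transforms correctly under a change of chart. It does not.
\end{remark}

\subsection{Prescribed center of mass}

\begin{proof}[Proof of Theorem~\ref{th:C}(2)]
Fix $v\in\R^3$. Suppose first that $q+q'\le2$, so that $q\le1$. In the spirit of \cite{DS}, we use the plane $\{t=0\}$ with a distorted chart. Let $\rho=r^{1-q}$. The pullback of $\delta$ by $x+\rho\tx$ is an even metric $g_1=\delta+\Lie_{\rho\partial_r}\delta+O_\infty(r^{-2q})$. Pull it back again by $x+Q_w$ with $w=r^{q-1}v$. The result is
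\[
 g=g_1+\Lie_{Q_w}\delta+dQ_w\cdot dQ_w+\Lie_{Q_w}\Lie_{\rho\partial_r}\delta+O_\infty(r^{-5/2}).
\]
Since $g-g_1=O_\infty(r^{q-2})=O_\infty(r^{-q'})$ and $\pi=0$, the rates are as required. The first and third terms are even, and the second has no flux. By \eqref{eq:C-bilinear}, $C=\frac13q(3-q)v$.

Suppose next that $p_*+p'_*\le4$, and let $\alpha=2-p_*\in[0,\frac12)$. We use a radial function plus a dipole, as Cederbaum and Nerz \cite{CN} do in the Schwarzschild spacetime; see also the remarks in \cite[Section 4.2]{CHWY}. Take, in the standard coordinates, the graph of
\[
 f=\varphi(r)+r^\alpha\,v\cdot\tx,\qquad\varphi'=r^{-1-\alpha}.
\]
Its data have rates $(2-2\alpha,\,2-\alpha;\,2,\,2+\alpha)$. These are at least $(q,p;q',p')$, because $2-2\alpha=2p_*-2\ge q$, $q'\le 2$, and $2+\alpha=4-p_*\ge p'$. The tensor $h=g^{\odd}$ has components
\[
 h_{rr}=-2\alpha r^{-2}v\cdot\tx,\qquad h_{ra}=-r^{-1}\partial_a(v\cdot\tx),\qquad h_{ab}=0 .
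\]
By \eqref{eq:C-spherical}, $C=\frac13(1-\alpha)v$. Both examples are supertranslations, so their energy-momentum is zero.
\end{proof}

\section{Hypersurfaces in the Kerr spacetime}\label{sec:Kerr}

Let $(t,\varrho,\vartheta,\phi)$ be Boyer-Lindquist coordinates, and let $y\in\R^3$ be the point with spherical coordinates $(\varrho,\vartheta,\phi)$. In the coordinates $(t,y)$, the Kerr metric $\gamma$ is invariant under $y\mapsto-y$ and differs from the Schwarzschild metric of mass $m$ by $O_\infty(\varrho^{-2})$. The slice $\{t=0\}$ has $\pi_0=O_\infty(\varrho^{-3})$ and angular momentum $J_0$ with $|J_0|=m|\mathsf a|$.

To locate an arbitrary asymptotically flat end in these coordinates, we use the following result of Beig and Chru\'sciel.

\begin{theorem}[{\cite[Propositions 2.2 and 3.1]{BC}}]\label{th:BC}
Consider an end of a spacelike hypersurface in a vacuum spacetime, with $g-\delta=O_2(r^{-\tau})$ and $k=O_1(r^{-1-\tau})$, where $\frac12<\tau<1$. Let $N\nu+S$ be the decomposition of a Killing field into normal and tangential parts. Then there is a constant antisymmetric $4\times4$ matrix $\Omega$ such that
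\[
 S^i=\Omega_{ij}x^j+O_2(r^{1-\tau}),\qquad N=-\Omega_{0i}x^i+O_2(r^{1-\tau}).
\]
If $\Omega=0$, then $(N,S)=(N_\infty,S_\infty)+O_2(r^{-\tau})$ for a constant vector $(N_\infty,S_\infty)$. If moreover $N_\infty\ne0$, the ADM energy-momentum is proportional to this vector.
\end{theorem}

\begin{lemma}\label{le:position}
Let $\Phi$ be a hypersurface as in Theorem~\ref{th:Kerr}, and let $\tau=\min\{q,p-1,\frac23\}$. After an orthogonal change of the chart,
\[
 \Phi(x)=(f,\,x+\xi),\qquad(f,\xi)=O_2(r^{1-\tau}).
\]
\end{lemma}

\begin{proof}
By the Gauss, Codazzi, and vacuum equations, all components of the spacetime curvature in the frame $(\nu,\partial_i\Phi)$ are $O(r^{-2-\tau})$. The complex quadratic invariant of the Weyl tensor of $\gamma$ has modulus $48m^2(\varrho^2+\mathsf a^2\cos^2\vartheta)^{-3}$. Hence $\varrho^{-1}=O(r^{-5/6})$ along the end.

Apply Theorem~\ref{th:BC} to $\partial_t$. Since $|S|_g^2-N^2\to-1$, the quadratic forms $\sum_i(\Omega_{ij}x^j)^2$ and $(\Omega_{0i}x^i)^2$ coincide. The first has rank zero or two and the second has rank at most one, so $\Omega=0$. Then $N_\infty^2-|S_\infty|^2=1$. As the energy-momentum is $(m,0,0,0)$, we get $S_\infty=0$ and $N_\infty=1$.

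In particular, $\gamma(\nu,\partial_t)$ is bounded. So $\nu$ and $\partial_i\Phi$ have bounded components in the coordinates $(t,y)$, and $\nu\to\partial_t$. Since $\bar\Gamma=O(\varrho^{-2})=O(r^{-5/3})$, formula \eqref{eq:Gauss} gives $\partial^2\Phi=O(r^{-1-\tau})$. Therefore $\partial\Phi$ converges, with error $O(r^{-\tau})$, to a linear isometry of $\R^3$ onto $\{t=0\}$. One more integration proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Kerr}]
(1) An orthogonal change of the chart preserves the rates and $|J|$, so we may use Lemma~\ref{le:position}. The conditions $\gamma(\nu,\partial_i\Phi)=0$ and $\gamma(\nu,\nu)=-1$ give
\[
 \nu^0=1+O(r^{-\tau}),\qquad\nu^i=f_i+O(r^{-2\tau}).
\]
The curvature of $\gamma$ is $\Rm=\varrho^{-3}W(y/\varrho)+O_\infty(\varrho^{-4})$, where $W$ is the leading coefficient of the Schwarzschild curvature. The tensor $W$ is $O(3)$-equivariant, and its components with an odd number of time indices vanish. Hence
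\begin{align*}
 \Rm(\partial_j\Phi,\partial_l\Phi,\partial_n\Phi,\nu)={}&\Rm_{jln0}(0,x)+r^{-3}\big(f_iW_{jlni}+f_jW_{0ln0}+f_lW_{j0n0}\big)\\
 &+O(r^{-3-2\tau}),
\end{align*}
where $W$ is evaluated at $\tx$. Let $\cB_r^0$ be the integral $\cB_r$ of the slice $\{t=0\}$. The Codazzi equation gives
\[
 e\cdot\cB_r=e\cdot\cB^0_r+I_r(f)+O(r^{1-2\tau}),
\]
where $I_r$ is the linear functional coming from the middle term.

We claim that $I_r=0$. For an orthogonal map $O$ fixing $e$, we have $I_r(f\circ O)=(\det O)I_r(f)$, the sign being due to $\epsilon_{ijl}$. So $I_r(f)$ is unchanged when $f$ is averaged over the rotations about $e$. The average is invariant under the reflection in a plane containing $e$, which proves the claim.

Thus $\cB_r-\cB_r^0\to0$. Proposition~\ref{pr:B}, applied to both hypersurfaces, shows that $\cJ_r(\pi)\to J_0$.

(2) Since $q\le1$, we have $p_*=p$ and $p'_*=p'$. Choose $f=r^\alpha A_\ell$ and $\Psi$ as in the proof of Theorem~\ref{th:J}(2). In the Schwarzschild spacetime, the graph of $f$ has data
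\[
 g_S=\delta+O_\infty(r^{-1}),\qquad\pi_S=\pi_f+O_\infty(r^{\alpha-3}).
\]
By the same symmetries as before, $g_S$ is even, $\pi_S$ has the parity of $A_\ell$, and $\cJ_r(\pi_S)=0$. The momentum tensor of a graph is linear in $(\partial\gamma,\partial^2f)$ with coefficients smooth in $(\gamma,\partial f)$. So the same graph in the Kerr spacetime has
\[
 g=g_S+O_\infty(r^{-2}),\qquad\pi=\pi_S+\pi_0+O_\infty(r^{\alpha-4}).
\]
Consequently \eqref{eq:twist} still holds, and the angular momentum in the new chart is $J_0$ plus the arbitrary vector \eqref{eq:J-value}.

The rates are checked as before. For $\ell=2$, the metric $g$ is exactly even. For $\ell=3$, the additional terms are harmless because $q'<2$ and $p'\le3$. The hypersurface is a supertranslation, so its energy-momentum is $(m,0,0,0)$.
\end{proof}

\section{Hypersurfaces in a general spacetime}\label{sec:general}

Let $\gamma$ have rates $(q,q')$, and let $(g_0,\pi_0)$ be the data on $\{t=0\}$.

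\begin{lemma}\label{le:growth}
The $r$-derivatives of $\cJ_r(\pi_0)$ and $\cC_r(g_0-\delta)$ are $O_\infty(r^{1-q-q'})$.
\end{lemma}

\begin{proof}
Up to constant factors, the $e$-components of these derivatives are the integrals over $S_r$ of $(\operatorname{div}_\delta\pi_0)(Y)$ and $(e\cdot x)DR(g_0-\delta)$. Only the odd parts of $\operatorname{div}_\delta\pi_0$ and $DR(g_0-\delta)$ contribute. The constraint equations express these two quantities by the Einstein tensor of $\gamma$ and by terms at least quadratic in $(g_0-\delta,\pi_0)$. Since the data have rates $(q,q+1;q',q'+1)$, the odd parts are $O_\infty(r^{-2-q-q'})$.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{th:general}(1)]
Lowering $q$ and $q'$ by the same small amount, we may assume $q<1<q'$. For an admissible supertranslation, the right side of \eqref{eq:Gauss} is $O_\infty(r^{-1-q})$. Since $\partial\zeta\to0$, it follows that $\zeta=O_\infty(r^{1-q})$.

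Suppose $\zeta^{\even}=O_\infty(r^s)$ with $0\le s\le1-q$. Then the odd parts of $\partial\Phi$ and $\nu$ are $O_\infty(r^{s-1})$, and the even part of $\bar\Gamma\circ\Phi$ is $O_\infty(r^{-1-q'}+r^{s-2-q})$. The even parts of $\Gamma$ and $k$ are $O_\infty(r^{-1-q'})$ by admissibility. So \eqref{eq:Gauss} gives
\[
 \partial^2(\zeta^{\even})=O_\infty(r^{-1-q'}+r^{s-2-q}).
\]
With $s=1-q$, this shows that $\zeta^{\even}$ tends to a constant $c$. We can then take $s=0$, which gives $\zeta^{\even}-c=O_\infty(r^{1-q'})$.

Translate the spacetime coordinates by $c$. The rates of $\gamma$ are preserved because $q'\le q+1$. By Lemma~\ref{le:growth}, the new slice $\{t=0\}$ has finite $J$ and $C$. By Lemma~\ref{le:super}, $\Phi$ has the same $J$ and $C$.
\end{proof}

\subsection{Prescribed angular momentum and center of mass}
We first make a large odd supertranslation. On the resulting hypersurface, an even change of the chart acts on the six flux integrals through an ordinary differential operator which we can invert.

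Let $q+q'\le2$, $\rho=r^{1-q}$, and $A=A_3$. For a constant $\Lambda>0$, let $\Phi_\Lambda$ be the supertranslation given by the odd function $\zeta=\Lambda(\rho A,\rho\tx)$. By Lemma~\ref{le:super}, its data $(\delta+h_\Lambda,\pi_\Lambda)$ satisfy
\begin{equation}\label{eq:Lambda}
\begin{split}
 h_\Lambda&=(g_0-\delta)+\Lambda\,\Lie_{\rho\partial_r}\delta+O_\infty(r^{-2q}),\\
 \pi_\Lambda&=\pi_0+\Lambda\,\pi_{\rho A}+O_\infty(r^{-1-2q}).
\end{split}
\end{equation}
For an $\R^6$-valued function $u=(\lambda,w)$ of $r$, let $\xi_u=Z_\lambda+Q_w$. This is an even vector field. Define
\[
 Lu=\big(\cJ_r(\Lie_{\xi_u}\pi_\Lambda),\ \cC_r(\Lie_{\xi_u}h_\Lambda)\big).
\]

\begin{proposition}\label{pr:ODE}
If $\Lambda$ is large, then for every $s\le\frac12$ and every $\R^6$-valued function $z=O_\infty(r^{s+1-q})$, there is $u=O_\infty(r^s)$ with $Lu=z$ for large $r$.
\end{proposition}

\begin{proof}
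The only radial derivative in \eqref{eq:C-spherical} falls on the tangential components, and $(\Lie_\xi h)_{ab}$ contains no radial derivative of $\xi$. So $L$ is a linear ordinary differential operator of first order. By \eqref{eq:Lambda} and Proposition~\ref{pr:bilinear},
\[
 r^{q-1}Lu=\Lambda\mathsf M(ru'-\mathsf Du)+\mathsf B_1ru'+\mathsf B_0u,
\]
where
\[
 \mathsf M=\begin{pmatrix}-\frac{q(2-q)}{8\pi}\cG&0\\0&-\frac q3I\end{pmatrix},\qquad\mathsf D=\begin{pmatrix}I&0\\0&2I\end{pmatrix}.
\]
Each matrix $\mathsf B_i(r)$ is the sum of a term $O_\infty(1)$ coming from $(g_0,\pi_0)$, which does not depend on $\Lambda$, and a term $O_\infty(r^{-q})$.

Since $\mathsf M$ is invertible, we can choose first $\Lambda$ and then $r_1$ so that, for $r\ge r_1$, the matrix $\Lambda\mathsf M+\mathsf B_1$ has a bounded inverse and
\[
 \mathsf P=-(\Lambda\mathsf M+\mathsf B_1)^{-1}(\mathsf B_0+\mathsf B_1\mathsf D)=O_\infty(1)
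\]
has norm at most $\frac14$. The equation $Lu=z$ becomes $ru'-\mathsf Du=\mathsf Pu+\hat z$, where $\hat z=r^{q-1}(\Lambda\mathsf M+\mathsf B_1)^{-1}z=O_\infty(r^s)$. It is solved by any solution of
\[
 u(r)=-\int_r^\infty(r/\sigma)^{\mathsf D}\,(\mathsf Pu+\hat z)(\sigma)\,\frac{d\sigma}\sigma .
\]
We have $\int_r^\infty(r/\sigma)\sigma^{s-1}d\sigma\le2r^s$. Hence the right side is a contraction on continuous functions with the norm $\sup_{r\ge r_1}r^{-s}|u|$, and there is a solution $u=O(r^s)$. The bounds on its derivatives follow inductively from the differential equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}(2)]
Fix $\Lambda$ as in Proposition~\ref{pr:ODE}. For $u=O_\infty(r^{1-q'})$, let $\Psi_u=x+\xi_u$. The embedding $\Phi_\Lambda\circ\Psi_u$ differs from $\Phi_\Lambda$ by $O_\infty(r^{1-q'})$, so it is an admissible supertranslation by Lemma~\ref{le:super}. Its flux integrals are
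\[
 F(u)=\big(\cJ_r(\Psi_u^*\pi_\Lambda),\ \cC_r(\Psi_u^*h_\Lambda)\big).
\]
Here we have used that $\cC_r$ vanishes on $\Psi_u^*\delta-\delta=\Lie_{\xi_u}\delta+d\xi_u\cdot d\xi_u$, the last term being even.

Write $F(u)=F(0)+Lu+\mathcal R(u)$. The term $\mathcal R(u)$ is the flux of the Taylor remainders in \eqref{eq:Taylor}, which are at least quadratic in $(\xi_u/r,\partial\xi_u)=O_\infty(r^{-q'})$. Since $h_\Lambda$ and $r\pi_\Lambda$ are $O_\infty(r^{-q})$, for $u,\bar u=O_\infty(r^{1-q'})$ we have
\begin{equation}\label{eq:remainder}
 u-\bar u=O_\infty(r^s)\quad\Longrightarrow\quad\mathcal R(u)-\mathcal R(\bar u)=O_\infty(r^{s+1-q-q'}).
\end{equation}

By Lemma~\ref{le:growth}, the fluxes of $\{t=0\}$ are $O_\infty(r^{2-q-q'})$. When $q+q'=2$, this uses the assumption that they are bounded. By Lemma~\ref{le:super}, the same bound holds for $F(0)$. It also holds for the prescribed constant $F_*\in\R^6$, since $q+q'\le2$.

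Using Proposition~\ref{pr:ODE} twice, and \eqref{eq:remainder} with $\bar u=0$, we solve
\begin{align*}
 Lu_1&=F_*-F(0),&u_1&=O_\infty(r^{1-q'}),\\
 Lu_2&=-\mathcal R(u_1),&u_2&=O_\infty(r^{1-2q'}).
\end{align*}
Then, by \eqref{eq:remainder} again,
\[
 F(u_1+u_2)-F_*=\mathcal R(u_1+u_2)-\mathcal R(u_1)=O(r^{2-q-3q'}).
\]
This tends to zero because $q'\ge q>\frac12$. So $\Phi_\Lambda\circ\Psi_{u_1+u_2}$ has $(J,C)=F_*$. The remaining assertions were proved after Lemma~\ref{le:super}.
\end{proof}

\end{document}
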